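\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}

\title{\LARGE\bfseries Hypothesis Selection via a Single Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_1,\ldots,H_n$ be known distributions and let $P$ be an unknown one.
Zou recently proved that $O(\eps^{-2}\log(n/\delta))$ samples from $P$ and $O(n\eps^{-2}\log(n/\delta))$ time suffice to find, with probability at least $1-\delta$, an index $\hat i$ such that $\TV(P,H_{\hat i})\le3\min_i\TV(P,H_i)+\eps$.
We give a simpler proof of this theorem.
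It keeps the weighted-median update, but needs no regret bound, no martingale concentration theorem and no accuracy guarantee for distance estimates.
It uses one potential, which starts at no more than $n^2$, shrinks in expectation in every round, and ends at $1$ or more whenever the algorithm errs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose we have finitely many candidate models for a source of data, and perhaps none of them is exactly right.
Hypothesis selection is the problem of using samples from the source to find a model that is almost as accurate as the best candidate.

Call the candidates $H_1,\ldots,H_n$ and the source $P$, and put $\OPT=\min_i\TV(P,H_i)$.
An algorithm has approximation factor $C$ if, except with probability $\delta$, its output $Q$ obeys
\[
  \TV(P,Q)\le C\cdot\OPT+\eps .
\]
It is \emph{proper} if $Q$ is always one of the candidates.

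\paragraph{Statistical guarantees.}
The minimum-distance estimator is proper and has factor $3$ with $O(\eps^{-2}\log(n/\delta))$ samples~\cite{Yat85,DL01}.
No proper algorithm does better unless its sample size grows with the domain~\cite{BKM19,AACS26}, whereas improper algorithms reach factor $2$~\cite{BKM19,BBEKM21}.

\paragraph{Computational guarantees.}
Mahalanabis and \v{S}tefankovi\v{c}~\cite{MS08} obtained factor $3$ in time quadratic in $n$.
The algorithms of~\cite{ABS24,AACS26} are nearly linear in $n$ but polynomial in $1/\delta$.
Zou~\cite{Zou26} removed the polynomial dependence by proving the following theorem.

\begin{theorem}[Fast proper hypothesis selection~\cite{Zou26}]
\label{thm:proper}
For all $n\ge1$, $\eps\in(0,1]$ and $\delta\in(0,1)$, Algorithm~\ref{alg:proper} takes $O(\eps^{-2}\log(n/\delta))$ samples from $P$ and $O(n\eps^{-2}\log(n/\delta))$ time, and the candidate $H_{\hat i}$ that it selects obeys
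\[
  \Pr\bigl\{\TV(P,H_{\hat i})\le3\OPT+\eps\bigr\}\ge1-\delta .
\]
\end{theorem}

Aamand, Aliakbarpour, Chen, Silwal, Stevens and Zou~\cite{AACSSZ26} prove the same theorem in a paper that subsumes~\cite{Zou26} and also treats mixtures and improper outputs.
Kale, Shaeiri and Talwar~\cite{KST26} use a related method for improper selection.
Our contribution is a simpler analysis.
Table~\ref{tab:proofs} compares it with the two earlier proofs of Theorem~\ref{thm:proper}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.2\textwidth}p{0.37\textwidth}p{0.35\textwidth}@{}}
\toprule
Proof & Intermediate statement & Tools\\
\midrule
\cite{Zou26}
 & All $n$ average distances to the medians are controlled and accurately estimated
 & Cumulative gain bound; Azuma--Hoeffding for gains and for distances\\
\cite[\S2.4]{AACSSZ26}
 & All $n$ scores are approximate underestimates and satisfy a triangle inequality
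 & Regret bound; Hoeffding concentration\\
\midrule
This paper
 & One potential contracts in expectation
 & Markov's inequality\\
\bottomrule
\end{tabular}
\caption{Proofs of Theorem~\ref{thm:proper}. All three use weighted medians, multiplicative updates and importance sampling.}
\label{tab:proofs}
\end{table}

\subsection{Overview of the method}
\label{sec:overview}

Each candidate has a weight $w_i$ and a score $S_i$.
In every round the weights determine a pointwise median $u$ of the candidate densities.
The score $S_i$ grows, in expectation, by the overlap between $H_i$ and $u$.
The weight $w_i$ tends to grow when $H_i$ is farther from $u$ than from $P$.
The candidate with the highest final score wins.

The earlier proofs follow the medians through the whole run.
They bound the average distance from each candidate to the medians, estimate these averages, and apply the triangle inequality last.
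We apply the triangle inequality first, inside a single round.
Let $H_*$ be a best candidate and let $H_i$ be far from it.
If $u$ is far from $H_*$, then $H_*$ gains weight.
If $u$ is near $H_*$, then it is far from $H_i$, so $H_*$ gains on $H_i$ in score.
The sum of the two effects has a lower bound in which $u$ does not appear (Lemma~\ref{lem:drift}).
Hence, for a small step size $\eta$, the ratio $e^{\eta(S_i-S_*)}/w_*$ shrinks in expectation by a fixed factor in every round.
Since $w_*\le1$, the candidate $H_i$ can win only if this ratio ends at $1$ or more.

\paragraph{Relation to earlier work.}
Algorithm~\ref{alg:proper} is essentially Zou's, and Lemma~\ref{lem:median} is a form of the median identities in~\cite{Zou26}, which we prove again.
We drop the part of Zou's score that is common to all candidates.
Sampling from the unrounded mixture and expressing distance through overlap both appear in~\cite{AACSSZ26}.
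The idea of seeking a function that is no farther than $P$ from any candidate comes from~\cite{BKM19}.
The linear multiplicative update and inequality~\eqref{eq:exp} are standard~\cite{CMS07,AHK12}.
Analyzing a randomized multiplicative update by the expectation of one exponential potential goes back to Grigoriadis and Khachiyan~\cite{GK95}, and Koufogiannakis and Young~\cite{KY14} use a product of two potentials in this way.
The new ingredients are the one-round comparison in Lemma~\ref{lem:drift} and the potential built on it.
We prove only Theorem~\ref{thm:proper}, and not the further results of~\cite{AACSSZ26,KST26}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Problem setting and computational model}

The model is that of~\cite{Zou26}.
The distributions $P,H_1,\ldots,H_n$ live on an arbitrary measurable space and have densities $p,h_1,\ldots,h_n$ with respect to a $\sigma$-finite measure $\mu$.
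In one step, an algorithm can draw a fresh sample from $P$, from some $H_i$ or from a uniform distribution, evaluate some $h_i$ at a point, or perform an exact arithmetic operation, comparison or ceiling.
It cannot evaluate $p$.
Only draws from $P$ count towards the sample complexity.

\subsection{Notation and elementary facts}

All integrals are taken with respect to $\mu$.
We write $\|f\|=\int|f|$, so that $\TV(P,H_i)=\frac12\|p-h_i\|$.
The symbol $*$ denotes a fixed index with $\TV(P,H_*)=\OPT$.
We use $1+a\le e^a$ and
\begin{equation}
\label{eq:exp}
  e^{a-a^2}\le1+a\qquad\text{for }|a|\le\tfrac12 .
\end{equation}
The latter holds because $\ln(1+a)-a+a^2$ vanishes at $0$ and its derivative $a(1+2a)/(1+a)$ has the sign of $a$ for $a>-\frac12$.

\section{Fast proper hypothesis selection}

\subsection{Weighted medians and balanced tests}
\label{sec:median}

Take positive weights $w_1,\ldots,w_n$ with sum $1$, and let $m=\sum_iw_ih_i$.
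At a point $x$, list the indices in increasing order of $h_i(x)$, breaking ties by index.
Let $k$ be the first index in the list at which the running total of the weights reaches $\frac12$.
Let $L$ and $R$ be the total weights strictly before and strictly after $k$.
Define
\[
  u(x)=h_k(x),\qquad
  \sigma_i(x)=
  \begin{cases}
    1 & \text{if $i$ comes before $k$},\\
    (R-L)/w_k & \text{if $i=k$},\\
    -1 & \text{if $i$ comes after $k$}.
  \end{cases}
\]
These functions are measurable, as they are built from finitely many comparisons and arithmetic operations.

\begin{lemma}[Median identities]
\label{lem:median}
At every point and for every $i$,
\[
  |\sigma_i|\le1,\qquad
  \sum_jw_j\sigma_j=0,\qquad
  \sigma_i\cdot(u-h_i)=|u-h_i|,\qquad
  0\le u\le2m .
\]
\end{lemma}
\begin{proof}
The choice of $k$ gives $R\le\frac12\le L+w_k$ and $L\le\frac12\le R+w_k$.
Hence $|R-L|\le w_k$ and $m\ge(R+w_k)u\ge u/2$.
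The two equalities are immediate from the definition of $\sigma_i$.
\end{proof}

\subsection{The iterative procedure}

\begin{algorithm}[H]
\caption{Selection by overlap with weighted medians}
\label{alg:proper}
\DontPrintSemicolon
If $n=1$, return $H_1$\;
Set $\eta=\eps/68$ and $T=\lceil136\eps^{-2}\rceil\cdot\lceil\log_2(n^2/\delta)\rceil$, and set $w_i=1/n$ and $S_i=0$ for all $i$\;
\For{$t=1,\ldots,T$}{
  Let $m$, $u$ and $\sigma_1,\ldots,\sigma_n$ be given by the current weights, as in Section~\ref{sec:median}\;
  Draw $X$ with density $m$, and draw $Y\sim P$\;
  For all $i$, compute
  $\displaystyle g_i=\frac{u(X)}{m(X)}\,\sigma_i(X)-\sigma_i(Y)$ and
  $\displaystyle s_i=\frac{\min\{u(X),h_i(X)\}}{m(X)}$\;
  For all $i$, set $w_i\gets w_i(1+\eta g_i)$ and $S_i\gets S_i+s_i$\;
}
Return $H_{\hat i}$, where $\hat i$ maximizes $S_i$\;
\end{algorithm}

\medskip
Almost surely $m(X)>0$, and then Lemma~\ref{lem:median} gives
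\begin{equation}
\label{eq:ranges}
  |g_i|\le3,\qquad 0\le s_i\le2,\qquad \sum_iw_ig_i=0 .
\end{equation}
So the update keeps the weights positive and keeps their sum equal to $1$.

A round uses one sample from $P$ and evaluates $m$, $u$ and the $\sigma_i$ at no more than two points.
This takes $O(n)$ time by linear-time selection (Appendix~\ref{sec:linear}).
For $n\ge2$ we have $T=O(\eps^{-2}\log(n/\delta))$, which gives the sample and time bounds of Theorem~\ref{thm:proper}.

\subsection{Analysis of the algorithm}

\begin{lemma}[One round]
\label{lem:drift}
Fix the weights at the start of a round.
For every $i$, the random variable $Z_i=g_*+s_*-s_i$ satisfies
\[
  \E Z_i\ge\TV(H_i,H_*)-2\OPT .
\]
\end{lemma}
\begin{proof}
The density of $X$ cancels the denominators in $g_*$ and $s_j$, and $u$ vanishes wherever $m$ does.
By Lemma~\ref{lem:median} and the identity $2\min\{a,b\}=a+b-|a-b|$,
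\begin{align*}
  \E g_*&=\int\sigma_*\cdot(u-h_*)+\int\sigma_*\cdot(h_*-p)\ \ge\ \|u-h_*\|-2\OPT,\\
  \E s_j&=\int\min\{u,h_j\}=\tfrac12\bigl(\|u\|+1-\|u-h_j\|\bigr)\qquad\text{for every }j .
\end{align*}
Therefore
\[
  \E Z_i\ge\tfrac12\|u-h_*\|+\tfrac12\|u-h_i\|-2\OPT\ge\tfrac12\|h_i-h_*\|-2\OPT .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The case $n=1$ is trivial, so assume $n\ge2$.
Let $B=\{i:\TV(H_i,H_*)>2\OPT+\eps\}$.
Every $i\notin B$ has $\TV(P,H_i)\le3\OPT+\eps$, so it suffices to show that $\Pr\{\hat i\in B\}\le\delta$.
Let $\Phi_t$ be the value after $t$ rounds of the potential
\[
  \Phi=\sum_{i\in B}\frac{e^{\eta(S_i-S_*)}}{w_*}.
\]
Initially $\Phi_0=n|B|\le n^2$.
If $\hat i\in B$, then $\Phi_T\ge1$, because $S_{\hat i}\ge S_*$ and $w_*\le1$.

By~\eqref{eq:ranges}, $|g_*|\le3$ and $|Z_i|\le5$.
A round multiplies the $i$th term of $\Phi$ by
\[
  \frac{e^{\eta(s_i-s_*)}}{1+\eta g_*}
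  \ \le\ e^{-\eta Z_i+9\eta^2}
  \ \le\ (1-\eta Z_i)\,e^{34\eta^2},
\]
where we used~\eqref{eq:exp} first with $a=\eta g_*$ and then with $a=-\eta Z_i$.
For $i\in B$, Lemma~\ref{lem:drift} shows that the expectation of this factor, given the earlier rounds, is at most
\[
  (1-\eta\eps)\,e^{34\eta^2}\le e^{-\eta\eps+34\eta^2}=e^{-\eps^2/136}.
\]
Thus $\E\Phi_t\le e^{-\eps^2/136}\,\E\Phi_{t-1}$ for every $t$, and Markov's inequality gives
\[
  \Pr\{\hat i\in B\}\le\E\Phi_T\le n^2e^{-T\eps^2/136}\le\delta .\qedhere
\]
\end{proof}

\section*{AI Disclosure}
This paper, including its proof, was written by Claude, an AI system.

\appendix
\section{Running a round in linear time}
\label{sec:linear}

\paragraph{The median.}
Blum et al.~\cite{BFPRT73} show that the element of any given rank in a totally ordered set of size $r$ can be found deterministically in $O(r)$ time.
The index $k$ of Section~\ref{sec:median} is then found by the usual bisection, without sorting.
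Keep a set of indices that is consecutive in the order and contains $k$, together with the total weight that precedes it.
Split the set into a lower and an upper half by selecting its middle element.
Summing the weights in the lower half shows which half contains $k$, and we continue with that half.
The sizes decrease geometrically, so the total time is $O(n)$.
One more pass gives $L$, $R$ and all the $\sigma_i(x)$.

\paragraph{The sample $X$.}
Cut $[0,1)$ into intervals of lengths $w_1,\ldots,w_n$, draw a uniform point, and sample from $H_i$ if the point lies in the $i$th interval.
This takes $O(n)$ time.

The theorem also holds if uniform draws are allowed only from finite sets.
In that case, round the weights as in~\cite{Zou26}: put $a_i=\lceil nw_i\rceil$ and $N=\sum_ia_i\le2n$, and replace $m$ throughout Algorithm~\ref{alg:proper} by $m'=\sum_ia_ih_i/N$.
This mixture is sampled with one uniform draw from $\{1,\ldots,N\}$, and $u\le2m\le4m'$.
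Lemma~\ref{lem:drift} is unchanged, while now $|g_i|\le5$ and $|Z_i|\le9$.
The same proof applies with the constants $9,34,68,136$ replaced by $25,106,212,424$.

\paragraph{The number of rounds.}
The integer $\lceil\log_2(n^2/\delta)\rceil$ is computed once, by repeated doubling, in $O(\log(n/\delta))$ time.

\end{document}
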